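# Random walks on finite nilpotent groups mix like their abelianizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saloff-Coste and Wang found the order of the spectral gap and mixing time of power-law long-jump walks on finite nilpotent groups. We reduce both problems to the abelianization for *every* driving measure. In nilpotency class $\ell$, the spectral gap is at least $1-\cos(\pi/2^\ell)$ times that of the projected walk, and this constant is optimal. On an $r$-generated group, the mixing time is at most $32^\ell r^{\ell-1}$ times that of the projected walk, and the power of $r$ is optimal. We deduce the Saloff-Coste–Wang theorem for arbitrary weights and arbitrary symmetric unimodal jump laws, with constants independent of both. For power laws on large groups, the gap equals the abelian gap, and the two total variation profiles agree up to a polynomially small error.

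## 1. Introduction

### Notation

Throughout, $G$ is a nontrivial finite nilpotent group of class at most $\ell$, generated by $r$ elements. Put $[x,y]=x^{-1}y^{-1}xy$, $G_1=G$, $G_{j+1}=[G_j,G]$ and $A=G/G_2$. A bar denotes projection to $A$. Unless stated otherwise, norms and averages on a group refer to the uniform probability measure.

For a probability measure $\eta$ on $G$, let $\delta_p(\eta)=\big\||G|\eta-1\big\|_p$. Thus $\delta_1$ is twice the total variation distance to uniform. Let $\mu_t$ be the law at time $t$ of the walk driven by $\mu$ and started at the identity. Set
$$T_p(\mu)=\inf\{t:\delta_p(\mu_t)\le 1/2\},\qquad t_{\rm mix}=T_1 .$$
Time is discrete unless stated otherwise.

Write $K_\mu f(x)=\sum_g\mu(g)f(xg^{-1})$. For symmetric $\mu$, the spectral gap $\gamma(\mu)$ is the least eigenvalue of $I-K_\mu$ on mean-zero functions, and $t_{\rm rel}=1/\gamma$.

### Previous results

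Let $s_1,\dots,s_k\neq e$ generate $G$ and have orders $N_1,\dots,N_k$. The *power-law walk* picks $i$ uniformly and multiplies by $s_i^j$. Here $j\in\mathbb Z/N_i\mathbb Z$ has probability proportional to $(1+|j|)^{-1-\alpha_i}$, where $|j|$ is the distance to $0$.

Extending work of Diaconis and Saloff-Coste [DS] on simple random walk, Saloff-Coste and Wang [SW] proved
$$t_{\rm rel}\asymp t_{\rm mix}\asymp D_{S,\mathbf a}\qquad\text{for }\alpha_i\in(\varepsilon,2-\varepsilon),$$
with constants depending on $k,\ell,\varepsilon$. The diameter $D_{S,\mathbf a}$ is the least $T$ such that every element is a word with at most $T^{1/\alpha_i}$ letters $s_i^{\pm1}$ for each $i$. They also treat $\alpha_i\ge2$ with a modified diameter.

The strongest general comparison with the abelianization that I know is due to Hermon, Huang and Salez [HHS], superseding [HH]. Let $m$ and $\mu_*$ be the support size and least positive mass of the symmetrization of $\bar\mu$. Under the degree condition
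$$m\le \frac{\log|A|}{5\max\{\log\log|G|,\ell\}+\log(1/(m\mu_*))},\tag{DC}$$
they show for large $G$ that the two relaxation times are equal and that the continuous-time mixing profiles agree asymptotically. Without (DC), they prove bounds such as
$$t_{\rm rel}(\mu)\le\max\big\{t_{\rm rel}(\bar\mu),\;Cm^2(64^\ell/\mu_*+m^2/\mu_*^2)\big\}.$$
They conjecture a bound on $t_{\rm rel}(\mu)/t_{\rm rel}(\bar\mu)$ in terms of the class. On abelian groups they prove $t_{\rm mix}\le Cm\,t_{\rm rel}$; see also Hough [Ho]. Power-law walks have $m\ge |A|^{1/k}$, so for fixed $k$ and large $A$ they violate (DC).

Two special families with large support have also been treated. Huang [Hu] compared mixing on $G$ and $A$ for conjugacy-invariant measures. Ershov, Jaikin-Zapirain and Kassabov [EJK] proved, in the language of codistance, that $\gamma(\mu)\ge4^{1-\ell}/k$ when $\mu$ is the average of the uniform measures on $k$ subgroups that together generate $G$.

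### New results

The first two theorems assume nothing about support, weights or tails.

**Theorem 1.** *For every symmetric probability measure $\mu$ on $G$,*
$$\big(1-\cos(\pi/2^\ell)\big)\,\gamma(\bar\mu)\le\gamma(\mu)\le\gamma(\bar\mu).$$
*For every $\ell$, the left inequality is an equality for an irreducible walk on the dihedral group of order $2^{\ell+1}$.*

This determines the exact supremum, in each class, of the ratio considered in [HHS]. They define the relaxation time of a nonsymmetric measure by symmetrization, so that case is covered too.

**Theorem 2.** *For every probability measure $\mu$ on $G$, symmetric or not, in discrete or continuous time,*
$$t_{\rm mix}(\bar\mu)\le t_{\rm mix}(\mu)\le 32^\ell r^{\ell-1}\,t_{\rm mix}(\bar\mu),$$
$$T_\infty(\bar\mu)\le T_\infty(\mu)\le128^\ell r^{\ell-1}\,T_\infty(\bar\mu).$$
*For all $r,\ell\ge2$ there is a discrete-time example in which both ratios are at least $r^{\ell-1}/\ell$.*

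Next we generalize the long-jump model. Fix positive weights $w_i$ with sum $1$. Let $J_1,\dots,J_k$ be integer random variables, none almost surely zero, such that $\mathbb P(J_i=j)$ is a nonincreasing function of $|j|$. We call
$$\mu=\sum_{i=1}^k w_i\,\mathrm{Law}(s_i^{J_i})$$
a *unimodal jump measure*. Define $\Phi_i(0)=0$ and
$$\Phi_i(m)=\frac1{w_i\,\mathbb E\min(1,J_i^2/m^2)}\qquad(m\ge1).$$
Let $D$ be the least $T$ such that every element of $G$ is a word whose number $m_i$ of letters $s_i^{\pm1}$ satisfies $\Phi_i(m_i)\le T$ for all $i$. Define $\bar D$ in the same way for $A$.

**Theorem 3.** *There is an absolute constant $C$ such that every unimodal jump measure satisfies*
$$\tfrac12t_{\rm rel}(\mu)\le t_{\rm mix}(\mu)\le C\,32^\ell r^{\ell-1}k\;t_{\rm rel}(\mu),$$
$$\frac{\bar D}{12k}\le t_{\rm rel}(\mu)\le 8\cdot4^\ell k\,\bar D,\qquad \bar D\le D\le9(2k)^{2\ell}\bar D .$$
*In particular, $t_{\rm mix}\asymp t_{\rm rel}\asymp D\asymp\bar D$, with constants depending only on $k$ and $\ell$.*

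Theorem 3 contains the estimate of [SW] quoted above (see Section 5), and it is uniform over all $\alpha_i\in(0,\infty)$. It cannot be obtained by bounding $T_2$, which is the approach of [SW]. Indeed, for odd $N$, the equal mixture of the point mass at $0$ and the uniform law on $\mathbb Z/N\mathbb Z$ has $t_{\rm rel}=2$ but $T_2\asymp\log N$.

For the original model, the comparison with $A$ becomes asymptotically exact.

**Theorem 4.** *Let $\mu$ drive a power-law walk with all $\alpha_i\in[\varepsilon,1/\varepsilon]$. There are $c,C>0$, depending only on $k,\ell,\varepsilon$, such that $\gamma(\mu)=\gamma(\bar\mu)$ whenever $|G|\ge C$, and*
$$\sup_{n\ge0}\,|\delta_1(\mu_n)-\delta_1(\bar\mu_n)|\le C|G|^{-c}.$$

We use the following standard facts. We have $[G_i,G_j]\le G_{i+j}$. The commutator induces a bilinear map $G_{j-1}/G_j\times A\to G_j/G_{j+1}$ whose values generate the target. Hence the left-normed commutator $[g_1,\dots,g_j]$ induces a multilinear map $A^j\to G_j/G_{j+1}$, and $G_j/G_{j+1}$ is generated by $r^j$ elements. As a word in its entries, this commutator has length
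$$L_j=3\cdot2^{j-1}-2,\qquad\text{so that}\quad L_j=2L_{j-1}+2 .$$

## 2. Proof of Theorem 1

Eigenfunctions lift from $A$ to $G$, so $\gamma(\mu)\le\gamma(\bar\mu)$. Put $\kappa_\ell=1-\cos(\pi/2^\ell)$. Then $\kappa_1=1$, and for $\ell\ge2$,
$$\kappa_{\ell-1}/\kappa_\ell=2\big(1+\cos(\pi/2^\ell)\big)\in(3,4).\tag{1}$$
We prove the lower bound by induction on $\ell$. The case $\ell=1$ is trivial.

Choose a nontrivial irreducible unitary representation $\pi$, of dimension $d$, and a unit vector $v$ attaining the gap. With $\phi(g)=\langle\pi(g)v,v\rangle$,
$$\gamma(\mu)=\sum_g\mu(g)(1-\operatorname{Re}\phi(g))\ge\sum_g\mu(g)(1-|\phi(g)|).\tag{2}$$
If $d=1$, then $\gamma(\mu)=\gamma(\bar\mu)$.

**The case $d\ge3$.** We use the conjugation action on operators, as in [EJK]. By Schur's lemma, the action on traceless matrices factors through $G/G_\ell$ and has no nonzero invariant vector. For $B=vv^*-I/d$, the Hilbert–Schmidt inner product satisfies
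$$\langle\pi(g)B\pi(g)^{-1},B\rangle=|\phi(g)|^2-1/d.$$
The induction hypothesis for $G/G_\ell$ and (2) give
$$(1-1/d)\,\kappa_{\ell-1}\gamma(\bar\mu)\le\sum_g\mu(g)(1-|\phi(g)|^2)\le2\gamma(\mu).$$
Therefore $\gamma(\mu)\ge\kappa_{\ell-1}\gamma(\bar\mu)/3\ge\kappa_\ell\gamma(\bar\mu)$.

**The case $d=2$.** Identify the traceless Hermitian matrices with $\mathbb R^3$, using the inner product $\frac12\operatorname{tr}(XY)$. Conjugation gives a homomorphism $g\mapsto R_g$ onto a finite group $\Gamma\le SO(3)$ of class at most $\ell-1$. This group is not cyclic, since $\pi(G)$ is not abelian.

The noncyclic finite subgroups of $SO(3)$ are the dihedral groups, $A_4$, $S_4$ and $A_5$. So $\Gamma$ is dihedral of order $2n$, where $n$ is a power of $2$ and $2\le n\le2^{\ell-1}$. It consists of the rotations by $2\pi j/n$ about a vertical axis and the half-turns about horizontal axes at angles $\pi j/n$.

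The abelianization of $\Gamma$ is the Klein four-group. Its three nontrivial cosets are:

- $\Gamma^{(1)}$, the half-turns with $j$ even;
- $\Gamma^{(2)}$, the half-turns with $j$ odd;
- $\Gamma^{(3)}$, the vertical rotations with $j$ odd.

Let $a_i=\mu\{g:R_g\in\Gamma^{(i)}\}$. For any two of these cosets, some character equals $-1$ on them and $1$ elsewhere. Hence
$$\gamma(\bar\mu)\le2(a_i+a_j)\qquad(i\ne j).\tag{3}$$

The unit vector $\xi=2vv^*-I\in\mathbb R^3$ satisfies $|\phi(g)|^2=(1+R_g\xi\cdot\xi)/2$. Let $s$ be the length of its horizontal component. A half-turn about a unit vector $y$ gives $|\phi|^2=(\xi\cdot y)^2$. A vertical rotation by $\omega$ gives $|\phi|^2=1-s^2\sin^2(\omega/2)$.

Put $c=\cos(\pi/(2n))$ and $u=\cos(\pi/n)=2c^2-1\in[0,1]$. Let $p_i=\max\{|\phi(g)|:R_g\in\Gamma^{(i)}\}$. Horizontal unit axes of opposite parity have inner product at most $u$ in absolute value. Thus
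$$p_1^2,p_2^2\le s^2,\qquad p_1^2+p_2^2\le s^2(1+u),\qquad p_3^2\le1-s^2(1-u^2).$$
It follows that $p_i^2+p_j^2\le1+u=2c^2$ for $i\neq j$, and that $\sum p_i^2\le1+u+u^2$. Also
$$(4c-1)^2-3(1+u+u^2)=2(1-c)(6c^3+6c^2-5c-1)\ge0,$$
because $c^2\ge1/2$ makes the last factor at least $2-2c$. Cauchy–Schwarz now gives $p_i+p_j\le2c$ and $\sum p_i\le4c-1$. So the numbers $x_i=1-p_i\ge0$ satisfy
$$x_i+x_j\ge2(1-c)\quad(i\neq j),\qquad x_1+x_2+x_3\ge4(1-c).$$
These conditions are symmetric in the indices, so we may relabel to have $a_1\ge a_2\ge a_3$. By (2) and (3),
$$\begin{aligned}\gamma(\mu)\ge\sum a_ix_i&\ge(a_2-a_3)(x_1+x_2)+a_3(x_1+x_2+x_3)\\&\ge2(1-c)(a_2+a_3)\ge\kappa_\ell\gamma(\bar\mu).\end{aligned}$$

**Sharpness.** The dihedral group of order $2^{\ell+1}$ has class $\ell$. Let $\mu$ be uniform on two generating reflections. The Cayley graph is a cycle of length $2^{\ell+1}$, with gap $\kappa_\ell$. The projected graph is a $4$-cycle, with gap $1$. ∎

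## 3. Proof of Theorem 2

Call a probability measure on $G$ *flat* if its projection to $A$ is uniform. We first show that a bounded number of flat steps mixes $G$. We then extract flat steps from the given walk. We may assume $\ell\ge2$.

Let $\Xi_j$ be the character group of $G_j/G_{j+1}$. For $\chi\in\Xi_j$, put
$$V_\chi=\{f:G\to\mathbb C\;:\;f(zx)=\chi(z)f(x)\text{ for all }z\in G_j,\ x\in G\}.$$
Each $K_\nu$ is an $L^2$ contraction commuting with left translations, so it preserves these spaces. There are orthogonal decompositions
$$L^2(G/G_{j+1})=\bigoplus_{\chi\in\Xi_j}V_\chi,\qquad 
\{f:\mathbb Ef=0\}=\bigoplus_{j=1}^\ell\ \bigoplus_{\chi\in\Xi_j\setminus\{1\}}V_\chi.\tag{4}$$

For $j\ge2$, $\chi\in\Xi_j$ and $h\in G$, define $\chi_h\in\Xi_{j-1}$ by $\chi_h(z)=\chi([z,h])$. This depends only on $\bar h$. The map $\chi\mapsto(a\mapsto\chi_a)$ is an injective homomorphism $\Xi_j\to\operatorname{Hom}(A,\Xi_{j-1})$.

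Define recursively
$$b(\chi)=\mathbf 1_{\{\chi=1\}}\quad(j=1),\qquad b(\chi)=\mathbb E_{a\in A}\,b(\chi_a)\quad(j\ge2).$$
Equivalently, $b(\chi)=\mathbb E\,\chi([g_1,\dots,g_j])$. This is the *bias* of a multilinear form; see [E]. If $\chi\ne1$, then $\chi_a\neq1$ for at least half of all $a$. By induction,
$$0\le b(\chi)\le1-2^{1-j}\qquad(\chi\in\Xi_j\setminus\{1\}).\tag{5}$$

### 3.1. The contraction of a flat step

The next lemma is the main estimate. Its differencing step is a form of the van der Corput argument used for nilmanifolds in [GT].

**Lemma 5.** *Let $\nu$ be flat, and let $\rho(\chi)$ be the operator norm of $K=K_\nu$ on $V_\chi$. Then*
$$\rho(\chi)^{L_j}\le b(\chi)\qquad(\chi\in\Xi_j).$$

*Proof.* We use induction on $j$. For $j=1$, the statement is just flatness. For $j\ge2$, pass to the quotient and assume $G_{j+1}=1$.

Suppose $j=2$. Let $\pi$ be an irreducible constituent of $V_\chi$ under right translation, of dimension $d$. The central subgroup $G_2$ acts by $\chi$. If $\chi_h\ne1$, then $\pi(h)$ is conjugate to a nontrivial scalar multiple of itself, so its trace vanishes. Hence
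$$1=\mathbb E_h|\operatorname{tr}\pi(h)|^2\le d^2b(\chi).$$
For unit vectors $v,w$ in this constituent, $|\langle\pi(g)^{-1}v,w\rangle|$ depends only on $\bar g$. Flatness and Schur orthogonality give
$$|\langle Kv,w\rangle|^2\le\sum_g\nu(g)|\langle\pi(g)^{-1}v,w\rangle|^2=\mathbb E_g|\langle\pi(g)^{-1}v,w\rangle|^2=1/d .$$
Thus $\rho(\chi)^4\le b(\chi)$, as required.

Now suppose $j\ge3$ and $\rho:=\rho(\chi)>0$. The subgroup $H=G_{j-1}$ is abelian, since $2j-2\ge j+1$. So $V_\chi$ is the orthogonal sum of the spaces
$$W_\psi=\{f:f(zx)=\psi(z)f(x)\text{ for all }z\in H,\ x\in G\},$$
where $\psi$ ranges over the characters of $H$ extending $\chi$. These spaces are invariant under $K$ and $K^*$. For some $\psi$ there are therefore unit vectors $f,f'\in W_\psi$ with
$$Kf=\rho f',\qquad K^*f'=\rho f.$$

Let $p,p'$ be the probability densities on $A$ obtained by averaging $|f|^2,|f'|^2$ over cosets of $G_2$. We have $\rho^2|f'|^2\le K|f|^2$ pointwise. Averaging over a coset and using flatness gives $\rho^2p'\le1$. The operator $K^*$ also comes from a flat measure, so
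$$p\le\rho^{-2},\qquad p'\le\rho^{-2}.\tag{6}$$

Set $\Delta_hf(x)=f(h^{-1}x)\overline{f(x)}$. For $z\in H$ we have $h^{-1}zx=z[z,h]h^{-1}x$. It follows that $\Delta_hf$ and $\Delta_hf'$ belong to $V_{\chi_h}$. Apply Cauchy–Schwarz and expand the square:
$$\begin{aligned}
\rho^2=|\langle Kf,f'\rangle|^2
&\le\sum_g\nu(g)\,\big|\mathbb E_xf(xg^{-1})\overline{f'(x)}\big|^2\\
&=\mathbb E_h\langle K\Delta_hf,\Delta_hf'\rangle\\
&\le\mathbb E_h\,\rho(\chi_h)\,\frac{\|\Delta_hf\|_2^2+\|\Delta_hf'\|_2^2}{2}
=\mathbb E_{a\in A}\,\rho(\chi_a)U(a),
\end{aligned}$$
where
$$U(a)=\tfrac12\mathbb E_{y\in A}\big[p(a^{-1}y)p(y)+p'(a^{-1}y)p'(y)\big].$$
The function $U$ is a probability density, and $U\le\rho^{-2}$ by (6). Jensen's inequality and the induction hypothesis yield
$$\rho^{2L_{j-1}}\le\mathbb E_a\,\rho(\chi_a)^{L_{j-1}}U(a)\le\rho^{-2}\,\mathbb E_ab(\chi_a)=\rho^{-2}b(\chi).$$
Since $L_j=2L_{j-1}+2$, the lemma follows. ∎

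### 3.2. Few characters have large bias

**Lemma 6.** *Let $q=2r+2$, $m_j=2q^{j-1}$ and $S_j=\sum_{\chi\in\Xi_j}b(\chi)^{m_j}$. Then $S_1=1$, and $S_j\le2^{(j-1)m_{j-1}}$ for $j\ge2$.*

*Proof.* Let $c_r(d)$ count the subgroups of index $d$ in $\mathbb Z^r$. Hermite normal form gives $c_r(d)=\sum_{t\mid d}t^{r-1}c_{r-1}(d/t)$, so $c_r(d)\le d^r$ by induction. The same bound holds for $A$, which is a quotient of $\mathbb Z^r$.

Choose $a_1,\dots,a_q$ independently and uniformly in $A$. Let $B$ be the subgroup they generate, and let $I=[A:B]$. They all lie in a given subgroup of index $d$ with probability $d^{-q}$. Therefore
$$\mathbb EI^r\le\sum_{d\ge1}d^{2r-q}<2.$$

Fix $j\ge2$. Put $m=m_{j-1}$ and $F_\chi=\prod_{i=1}^qb(\chi_{a_i})$, so that $\mathbb EF_\chi=b(\chi)^q$. The kernel of the homomorphism $\chi\mapsto(\chi_{a_1},\dots,\chi_{a_q})$ embeds in $\operatorname{Hom}(A/B,\Xi_{j-1})$. Since $\Xi_{j-1}$ is a product of at most $r^{j-1}$ cyclic groups, the kernel has at most $I^{r^{j-1}}\le I^{r(m-1)}$ elements. Hence
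$$\sum_\chi F_\chi^m\le I^{r(m-1)}S_{j-1}^q .$$
By Hölder's inequality,
$$b(\chi)^{m_j}=(\mathbb EF_\chi)^m\le\mathbb E\big[F_\chi^mI^{-r(m-1)}\big]\,(\mathbb EI^r)^{m-1}.$$
Summing over $\chi$ gives $S_j\le2^{m_{j-1}}S_{j-1}^q$. The claim follows by induction. ∎

### 3.3. Products of flat measures

Set $N=2(32r)^{\ell-1}$. Then $N\ge4^{\ell+1}\ge64$.

**Proposition 7.** *Let $\eta$ be a convolution of probability measures on $G$, of which $M\ge N$ are flat. Then*
$$\delta_2(\eta)\le\exp\big(-4^{-\ell}(M-N)\big).$$

*Proof.* Let $E_j$ denote averaging over cosets of $G_j$. For $\chi\in\Xi_j$, the projection of $f$ onto $V_\chi$ is
$$f_\chi(x)=\mathbb E_{z\in G_j}\overline{\chi(z)}f(zx).$$
If $f\ge0$, then $|f_\chi|\le E_jf$.

Let $K$ be a product of convolution operators, at least $n_j:=L_jq^{j-1}$ of which are flat. By (4) and Lemma 5, for $f\ge0$,
$$\|E_{j+1}Kf\|_2^2=\sum_{\chi\in\Xi_j}\|Kf_\chi\|_2^2\le\sum_{\chi\in\Xi_j} b(\chi)^{m_j}\|E_jf\|_2^2=S_j\|E_jf\|_2^2.$$
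Every probability density has $E_1f=1$, and $E_{\ell+1}$ is the identity. Apply the inequality to consecutive blocks of factors, for $j=1,\dots,\ell$. After $\sum_jn_j$ flat factors, the density has $L^2$ norm at most $\prod_jS_j^{1/2}$.

By (4), (5) and Lemma 5,
$$\|K_\nu f\|_2\le e^{-4^{-\ell}}\|f\|_2\qquad(\nu\text{ flat},\ \mathbb Ef=0),\tag{7}$$
because $2^{1-j}/L_j\ge4^{-\ell}$ for $j\le\ell$. Finally, $q\le4r$ and $j-1\le2^{j-2}$ for $j\ge2$, so
$$\sum_jn_j\le3\sum_{j=1}^\ell(8r)^{j-1}\le\frac N2,\qquad
\frac{4^\ell}2\sum_j\log S_j\le4^\ell\sum_{j=2}^\ell(8r)^{j-2}\le\frac N2 .$$
Applying (7) to the remaining flat factors proves the proposition. ∎

### 3.4. Completion of the proof

Projection to $A$ does not increase $\delta_p$, which gives the lower bounds. For the upper bounds, we may assume that the mixing times on $A$ are finite.

**Total variation.** Let $t=t_{\rm mix}(\bar\mu)$, and let $h$ be the density of $\bar\mu_t$. The function $g=\min(h,1)$ has mean at least $3/4$, and $g(x)g(y)\ge g(x)+g(y)-1$. So the density $h_2$ of $\bar\mu_{2t}$ is at least $1/2$ everywhere.

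The measure $\nu(x)=\mu_{2t}(x)/h_2(\bar x)$ is flat, and $\mu_{2t}=\frac12\nu+\frac12\nu'$ for a probability measure $\nu'$. Expand the $8N$-th convolution power of this identity. By Chebyshev's inequality, the terms with fewer than $2N$ factors $\nu$ have total weight at most $1/(2N)$. By Proposition 7, every other term has $\delta_1\le\delta_2\le e^{-4}$. Hence
$$\delta_1(\mu_{16Nt})\le e^{-4}+1/N<1/2.$$
Since $16N=32^\ell r^{\ell-1}$, this is the required bound.

**Uniform distance.** Let $t=T_\infty(\bar\mu)$. The density $h$ of $\bar\mu_t$ lies in $[1/2,3/2]$. So the flat measure $\nu(x)=\mu_t(x)/h(\bar x)$ satisfies $\nu/2\le\mu_t\le3\nu/2$.

The upper inequality and Proposition 7 bound the $L^2$ norm of the density of $\mu_{Nt}$ by $\sqrt2(3/2)^N\le e^{N/2}$. The lower inequality and (7) bound the norm of $K_{\mu_t}$ on mean-zero functions by
$$(1+e^{-4^{-\ell}})/2\le1-4^{-\ell-1}.$$
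Thus $\delta_2(\mu_s)\le e^{-N/2}$ for $s=(1+4^{\ell+1})Nt$. By Cauchy–Schwarz, $\delta_\infty(\mu_{2s})\le\delta_2(\mu_s)^2<1/2$. Also $2s\le128^\ell r^{\ell-1}t$.

**Sharpness.** Take a prime $p>\ell$. Let $G$ be the free class-$\ell$ nilpotent Lie algebra over $\mathbb F_p$ on $r$ generators, with the Baker–Campbell–Hausdorff product. Then $|A|=p^r$. By Witt's formula, the dimensions $d_j$ of the graded pieces satisfy $\sum_{j\mid\ell}jd_j=r^\ell$. So $|G|=p^d$ with $d\ge r^\ell/\ell$.

Let $\mu$ be uniform on a transversal of $G_2$. Then $T_1(\bar\mu)=T_\infty(\bar\mu)=1$. If $rn<d$, the support of $\mu_n$ has at most $p^{rn}\le|G|/p$ points. Hence $T_\infty(\mu)\ge T_1(\mu)\ge r^{\ell-1}/\ell$. ∎

## 4. Proof of Theorem 3

Write $A$ additively and put $\bar\gamma=\gamma(\bar\mu)$. This is positive because $\mathbb P(J_i=1)>0$ for every $i$. Define $\varpi:\mathbb Z^k\to A$ by $\varpi(x)=\sum x_i\bar s_i$. For a vector $R$ of nonnegative integers, let
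$$B(R)=\{x\in\mathbb Z^k:|x_i|\le R_i\text{ for all }i\}.$$
Each $\Phi_i$ is nondecreasing and unbounded, and $\Phi_i(am)\le a^2\Phi_i(m)$ for integers $a\ge1$.

Each $J_i$ is a mixture of uniform laws on intervals $\{-M,\dots,M\}$, $M\ge0$ (Khintchine's representation). One consequence is that
$$\text{every eigenvalue of }K_\mu\text{ is at least }-1/2.\tag{8}$$
Indeed, $K_\mu$ is an average of self-adjoint operators $(2M+1)^{-1}\sum_{|j|\le M}U^j$ with $U$ unitary. Their eigenvalues have the form $\sin((2M+1)x)/((2M+1)\sin x)$ with $0\le x\le\pi/2$. A negative value requires $x>\pi/(2M+1)$, and then the denominator exceeds $2$.

### 4.1. The gap and the diameter

We begin with a pseudo-Poincaré inequality of the kind used in [SW], now with an absolute constant.

**Lemma 8.** *Let $v$ be a unit vector in a unitary representation $\pi$, and put $\lambda_i=\frac12w_i\mathbb E\|\pi(s_i^{J_i})v-v\|^2$. Then*
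$$\|\pi(s_i^m)v-v\|^2\le64\,\lambda_i\,\Phi_i(|m|)\qquad(m\in\mathbb Z).$$
*If $v$ is an eigenvector of $\sum_g\mu(g)\pi(g)$ with eigenvalue $1-\lambda$, then $\sum_i\lambda_i=\lambda$.*

*Proof.* The last assertion follows by expanding the squares.

The function $F(m)=\|\pi(s_i^m)v-v\|$ is even and subadditive. Let $e_M$ be the average of $F^2$ over $\{-M,\dots,M\}$. For $0\le m\le M$, average the inequality $F(m)^2\le2F(j)^2+2F(m-j)^2$ over $0\le j\le M$. This gives $F(m)^2\le8e_M$. For $m>M\ge1$, subadditivity then gives $F(m)^2\le8\lceil m/M\rceil^2e_M$. Thus, for all $m\ge1$ and $M\ge0$,
$$F(m)^2\min(1,M^2/m^2)\le32e_M.$$
Average over the mixing variable $M$ and use $|J_i|\le M$. ∎

**Lemma 9.** *If $3\sum_i\Phi_i(R_i+1)^{-1}<\bar\gamma$, then $\varpi(B(2R))=A$.*

*Proof.* In this proof, norms use counting measure. Let $\varphi_i$ be the function $(R_i+1-|x|)_+$ on $\mathbb Z$, normalized in $\ell^2$. Before normalization, its squared norm is at least $2(R_i+1)^3/3$, and its discrete derivative has squared norm $2(R_i+1)$. Hence
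$$\|\varphi_i(\cdot+h)-\varphi_i\|_2^2\le3\min\big(1,h^2/(R_i+1)^2\big).$$
Define
$$F(a)=\Big(\sum_{\varpi(x)=a}\prod_i\varphi_i(x_i)^2\Big)^{1/2}.$$
This function has norm $1$ and support $Y=\varpi(B(R))$. The reverse triangle inequality on each fibre gives $\|F(\cdot+h\bar s_i)-F\|_2\le\|\varphi_i(\cdot+h)-\varphi_i\|_2$. By Cauchy–Schwarz and the Poincaré inequality,
$$\bar\gamma\Big(1-\frac{|Y|}{|A|}\Big)\le\bar\gamma\|F-\mathbb EF\|_2^2\le\frac32\sum_i\Phi_i(R_i+1)^{-1}<\frac{\bar\gamma}2.$$
So $|Y|>|A|/2$, which implies $Y+Y=A$. ∎

Take $R_i$ maximal with $\Phi_i(R_i)\le3k/\bar\gamma$. Lemma 9 gives $\bar D\le\max_i\Phi_i(2R_i)\le12k/\bar\gamma$.

Conversely, let $\chi\ne1$ be a character attaining $\bar\gamma$. It has mean zero, so $|\chi(a)-1|^2\ge2$ for some $a$. Write $a=\sum m_i\bar s_i$ with $\Phi_i(|m_i|)\le\bar D$. Lemma 8 and Cauchy–Schwarz give $2\le64k\bar D\bar\gamma$. We have proved
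$$\frac{\bar D}{12k}\le t_{\rm rel}(\bar\mu)\le32k\bar D.\tag{9}$$
By (1), $\kappa_\ell\ge4^{1-\ell}$. Theorem 1 now gives the stated bounds on $t_{\rm rel}(\mu)$.

**Lemma 10.** *Suppose $\varpi(B(R))=A$, and let $\mathcal I=\{i:R_i\ge1\}$. Every element of $G_j/G_{j+1}$ is represented by a product*
$$\prod_{\mathbf i\in\mathcal I^j}[s_{i_1}^{m(\mathbf i)},s_{i_2},\dots,s_{i_j}],\qquad|m(\mathbf i)|\le R_{i_1}.$$

*Proof.* The elements $\bar s_i$, $i\in\mathcal I$, generate $A$. Write the given element as a product of $j$-fold commutators. By multilinearity, expand their last $j-1$ entries in these generators. Collect the terms with the same $(i_2,\dots,i_j)$ into one commutator. Write its first entry as an element of $\varpi(B(R))$, and expand again. ∎

Applying Lemma 10 successively for $j=1,\dots,\ell$ expresses every element of $G$ as a word with at most
$$R_i\sum_{j=1}^\ell k^jL_j\le3(2k)^\ell R_i$$
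letters $s_i^{\pm1}$. Take $R_i$ maximal with $\Phi_i(R_i)\le\bar D$. This gives $D\le9(2k)^{2\ell}\bar D$. The inequality $\bar D\le D$ follows by projection.

### 4.2. The mixing time

**Proposition 11.** *We have $t_{\rm mix}(\bar\mu)\le Ck/\bar\gamma$, with $C$ absolute.*

*Proof.* Generate step $t$ by first choosing a label $(I_t,M_t)$, and then adding $j\bar s_{I_t}$ with $j$ uniform on $\{-M_t,\dots,M_t\}$. The labels are independent and identically distributed. Let $n=\lceil48k/\bar\gamma\rceil$, and put
$$\sigma_i^2=\sum_{t\le n,\ I_t=i}M_t^2,\qquad R_i=\lfloor\sigma_i\rfloor.$$

*Step 1: the random box usually covers $A$.* With the convention $0/0=0$, the variables
$$Y_t=M_t^2\Big/\sum_{s\le n+1,\ I_s=I_t}M_s^2\qquad(1\le t\le n+1)$$
have a common law, and their sum is at most $k$. Therefore
$$\mathbb E\sum_i\Phi_i(R_i+1)^{-1}\le\mathbb E\min\Big(1,\frac{M_{n+1}^2}{(R_{I_{n+1}}+1)^2}\Big)\le2\,\mathbb EY_{n+1}\le\frac{2k}{n+1}.$$
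By Markov's inequality and Lemma 9, $\varpi(B(2R))=A$ with probability at least $7/8$. Condition on any values of the first $n$ labels for which this holds.

*Step 2: the coordinates are spread out.* The position at time $n$ is $\varpi(W)$, where $W_1,\dots,W_k$ are conditionally independent. The law $p_i$ of $W_i$ is a convolution of uniform laws on symmetric intervals. It is therefore symmetric and log-concave, with variance at least $\sigma_i^2/3$.

Put $y=\lceil1/p_i(0)\rceil$. Then $p_i(y)\le1/(2y+1)\le p_i(0)/2$. Log-concavity gives $p_i(x)\le2p_i(0)2^{-|x|/y}$ for all $x$. The variance is thus $O(p_i(0)y^3)=O(p_i(0)^{-2})$. Consequently
$$(R_i+1)p_i(0)\le C_1$$
for an absolute constant $C_1$.

*Step 3: the conditional density is bounded.* Partition the $i$-th copy of $\mathbb Z$ into the intervals $Q_i=[m(R_i+1),(m+1)(R_i+1))$, $m\in\mathbb Z$. Except for $m=0,-1$, the maximum of $p_i$ on an interval is at most its average on the neighbouring interval nearer to $0$. Hence
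$$(R_i+1)\sum_{Q_i}\max_{Q_i}p_i\le1+2C_1.$$
Fix $Q=\prod Q_i$ and $a\in A$. Choose in $B(2R)$ one preimage of each element of $A$. The translates of $Q\cap\varpi^{-1}(a)$ by these preimages are disjoint, so
$$|A|\,|Q\cap\varpi^{-1}(a)|\le|Q+B(2R)|\le5^k\prod_i(R_i+1).$$
Summing over $Q$ shows that the conditional density of $\varpi(W)$ is at most $C_2^k$, where $C_2=5(1+2C_1)$.

*Step 4: apply the gap.* By (8), $\bar\gamma\le3/2$, and the norm of $K_{\bar\mu}$ on mean-zero functions is at most $\max(1/2,1-\bar\gamma)\le1-\bar\gamma/3$. After $n'=O(k/\bar\gamma)$ further steps, the conditional law has
$$\delta_1\le C_2^{k/2}e^{-n'\bar\gamma/3}\le1/4.$$
Removing the conditioning gives $\delta_1(\bar\mu_{n+n'})\le1/4+2/8=1/2$. ∎

Proposition 11, Theorem 2 and $t_{\rm rel}(\bar\mu)\le t_{\rm rel}(\mu)$ give the upper bound on $t_{\rm mix}(\mu)$.

For the lower bound, use the standard eigenvalue inequality $\delta_1(\mu_n)\ge|1-\gamma(\mu)|^n$. If $\gamma(\mu)\le1$, the right side is at least $1-n\gamma(\mu)$, so $t_{\rm mix}\ge t_{\rm rel}/2$. If $\gamma(\mu)>1$, the same conclusion follows from $t_{\rm mix}\ge1$. This proves Theorem 3. ∎

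## 5. Power laws and the proof of Theorem 4

Lift the $i$-th power law to the integers in $[-N_i/2,N_i/2]$. If $N_i$ is even, split the mass at $N_i/2$ equally between the two endpoints. This exhibits $\mu$ as a unimodal jump measure with $w_i=1/k$, for any positive exponents.

Now assume $\alpha_i\in[\varepsilon,1/\varepsilon]$, so $\varepsilon\le1$. Constants in this section depend only on $k,\ell,\varepsilon$. We have $\mathbb P(J_i=j)\asymp j^{-1-\alpha_i}$ for $1\le j\le N_i/2$. It follows that, for $m\geq1$,
$$\Phi_i(m)\asymp\frac{m^2}{H_i(m)},\qquad H_i(m)=\sum_{1\le j\le\min(m,N_i/2)}j^{1-\alpha_i}.\tag{10}$$
Indeed, the tail term $m^2\mathbb P(|J_i|>m)$ vanishes if $m\ge N_i/2$. Otherwise it is $O(m^{2-\alpha_i})=O(H_i(m))$.

If also $\alpha_i\le2-\varepsilon$, then $\Phi_i(m)\asymp m^{\alpha_i}$ for $m\le N_i/2$. Only such exponents are needed in $A$. Lemma 10 then gives $D_{S,\mathbf a}\asymp\bar D$, so Theorem 3 recovers the estimate of [SW].

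Return to the full range $[\varepsilon,1/\varepsilon]$. The sequence $j^{\varepsilon-\alpha_i}\mathbf 1_{\{j\le N_i/2\}}$ is nonincreasing. So, for $1\le a\le m$,
$$\frac{H_i(m)}{H_i(a)}\le\frac{\sum_{j\le m}j^{1-\varepsilon}}{\sum_{j\le a}j^{1-\varepsilon}}\le2(m/a)^{2-\varepsilon}.$$
Together with (10), this gives
$$\Phi_i(a)\lesssim(a/m)^\varepsilon\Phi_i(m),\qquad m^\varepsilon\lesssim\Phi_i(m)\lesssim m^2.\tag{11}$$

Take $R_i$ maximal with $\Phi_i(R_i)\le\bar D$. Then $\varpi(B(R))=A$ and $R_i\lesssim\bar D^{1/\varepsilon}$. Counting the products in Lemma 10 yields
$$\bar D\gtrsim|G|^{c_0}\tag{12}$$
for some $c_0>0$. By increasing $C$ in Theorem 4, we may assume that $|G|$, and hence $\bar D$, is large.

**Equality of the gaps.** Put $\theta=2/(2+\varepsilon)<1$. Let $\pi$ be an irreducible unitary representation of dimension greater than $1$. Let $v$ be a unit eigenvector of $\sum_g\mu(g)\pi(g)$, with eigenvalue $1-\lambda$. We claim that
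$$\lambda\gtrsim\bar D^{-\theta}.\tag{13}$$
As in [HH], the reason is that commutators can be written as comparatively short words.

Let $j\ge2$ be maximal with $\pi(G_j)\ne1$. Then $\pi(G_j)$ is a nontrivial group of scalars. So some $z\in G_j$ satisfies $\|\pi(z)v-v\|^2\ge2$. Express $z$ modulo $G_{j+1}$ by Lemma 10.

Let $Q=\lceil\bar D^{1/(2+\varepsilon)}\rceil$. Write each exponent as $m=aQ+b$, with $|a|\le R_{i_1}/Q$ and $|b|\le Q$. Modulo $G_{j+1}$,
$$[s_{i_1}^m,s_{i_2},\dots,s_{i_j}]\equiv[s_{i_1}^a,s_{i_2}^Q,s_{i_3},\dots,s_{i_j}]\,[s_{i_1}^b,s_{i_2},\dots,s_{i_j}].$$
Thus $\pi(z)$ is a product of $O(1)$ operators $\pi(s_i^h)$. By (11), each of them has
$$\Phi_i(|h|)\lesssim\max(Q^2,Q^{-\varepsilon}\bar D)\lesssim\bar D^\theta.$$
Lemma 8 and the triangle inequality give $2\lesssim\lambda\bar D^\theta$, which proves (13).

By (9), $\bar\gamma\le12k/\bar D$. For large $\bar D$, the gap is therefore attained in dimension one. Hence $\gamma(\mu)=\gamma(\bar\mu)$.

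**The profiles at large times.** The orthogonal complement of $L^2(A)$ in $L^2(G)$ is a sum of irreducible representations of dimension greater than $1$. The initial density has $L^2$ norm $|G|^{1/2}$. So (8) and (13) give
$$0\le\delta_1(\mu_n)-\delta_1(\bar\mu_n)\le|G|^{1/2}\exp(-c_1n\bar D^{-\theta})$$
for some $c_1>0$. For $n\ge\bar D^{(1+\theta)/2}$, this is $O(|G|^{-1})$ by (12).

**The profiles at small times.** Suppose $n<\bar D^{(1+\theta)/2}$, and put $\tau=\bar D^{-(1-\theta)/6}$. Let $\chi$ be a character of $A$ attaining $\bar\gamma$, and let $q\ge2$ be its order. Some $i$ has $\chi(\bar s_i)\ne1$. Lemma 8 gives
$$16/q^2\le|\chi(\bar s_i)-1|^2\lesssim\bar\gamma\lesssim\bar D^{-1}.$$
In particular, $1/q\lesssim\tau$. The set $E=\{a:|\chi(a)-1|\le\tau\}$ therefore has uniform measure $O(\tau+1/q)=O(\tau)$. On the other hand,
$$\sum_a\bar\mu_n(a)|\chi(a)-1|^2=2\big(1-(1-\bar\gamma)^n\big)\le2n\bar\gamma\lesssim\tau^3.$$
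Markov's inequality gives $\bar\mu_n(E)\ge1-O(\tau)$. Hence
$$2-O(\tau)\le\delta_1(\bar\mu_n)\le\delta_1(\mu_n)\le2.$$
By (12), $\tau=O(|G|^{-c})$ for some $c>0$. This proves Theorem 4. ∎
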